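\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The sharp maximal inequality for peak-shaped functions]
{A short proof of the sharp maximal inequality\\ for peak-shaped functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos, Montgomery-Smith, and Motrunich determined the best $L^p$ bound for the centered Hardy--Littlewood maximal operator on nonnegative functions on the line that are convex on each side of a point. We give a short, elementary proof of their theorem. An estimate for the two ends of a level set takes the place of the calculus of variations.

AMS Classification: 42B25
\end{abstract}

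\maketitle

\section{Introduction}

Let $M$ denote the centered maximal operator on $\R$,
\begin{equation}
(Mf)(x)=\sup_{\delta>0}\frac1{2\delta}\int_{x-\delta}^{x+\delta}|f(t)|\,dt .
\end{equation}
Following \cite{GMM}, call a nonnegative function \emph{peak-shaped} if, for some point $a$, it is convex on $(-\infty,a)$ and on $(a,\infty)$. It need not be continuous or bounded near $a$. We write $\cP$ for the class of these functions.

Fix $1<p<\infty$. For $\tau\ge1$ put
\begin{equation}\label{h}
h(\tau)=\frac1{2\tau}\int_{1-\tau}^{1+\tau}|u|^{-1/p}\,du
=\frac{(\tau+1)^{\frac{p-1}p}+(\tau-1)^{\frac{p-1}p}}{2\tau\,\frac{p-1}p}.
\end{equation}
The purpose of this note is to give a new proof of the following result of Grafakos, Montgomery-Smith, and Motrunich \cite{GMM}.

\begin{theorem}
The least constant $C(p)$ such that
\begin{equation}\label{main}
\|Mf\|_{L^p}\le C(p)\,\|f\|_{L^p}\qquad\text{for all } f\in\cP\cap L^p
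\end{equation}
is $c_p=\sup_{\tau>1}h(\tau)$. This number is also characterized by
\begin{equation}\label{eigen}
M(|x|^{-1/p})=c_p\,|x|^{-1/p},\qquad x\neq0 .
\end{equation}
\end{theorem}

Christ and Grafakos \cite{CG} and Dror, Ganguli, and Strichartz \cite{DGS} showed that the norm of $M$ on all of $L^p$ is at least $c_p$, and equality was conjectured in \cite{DGS}. Madrid \cite{Ma} has recently proved that this norm is in fact $p/(p-1)$, which is larger than $c_p$; see also \cite{CHMNW}. So some restriction on $f$ is necessary in the Theorem.

The only earlier proof of the Theorem known to us is the original one. It first regularizes $f$ and shows that the maximizing radius is smooth and that $Mf$ is peak-shaped. It then writes $\|f\|_{L^p}^p$ as a functional of the radius, and bounds that functional from below by means of a solution of its Euler--Lagrange equation. None of these steps is needed here. Our argument rests on the fact that the integral of $\sgn t$ over an interval containing the origin is twice the midpoint of the interval. This locates the level sets of $Mf$, and one integration gives \eqref{main}.

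Two ingredients come from \cite{GMM}, and are proved afresh below: the observation in Lemma~\ref{radii}, and the parameter $\beta$ together with its optimal value. Integrating a level set bound that involves truncations of $f$ is the classical way to prove the maximal theorem \cite[Chapter~I]{St}. Level sets also yield the sharp constant for the uncentered operator \cite{GM}, and one-sided bounds with a free truncation level are familiar for martingales; see for instance \cite{BHR}. What we believe to be new is the two-sided estimate of Lemma~\ref{level}.

\section{Two preliminary lemmas}

Both sides of \eqref{main} are translation invariant, so from now on every peak-shaped function has $a=0$. The first lemma says that only intervals containing the peak matter.

\begin{lemma}\label{radii}
If $f\in\cP$ is locally integrable and $x\ne0$, then
\begin{equation}\label{large}
(Mf)(x)=\sup_{\delta\ge|x|}\frac1{2\delta}\int_{x-\delta}^{x+\delta}f(t)\,dt .
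\end{equation}
\end{lemma}

\begin{proof}
The function $t\mapsto\frac12\big(f(x+t)+f(x-t)\big)$ is even and convex on $(-|x|,|x|)$, hence nondecreasing on $[0,|x|)$. Its mean over $[0,\delta]$ is therefore nondecreasing for $0<\delta\le|x|$. This mean is the average of $f$ over $[x-\delta,x+\delta]$.
\end{proof}

Applying \eqref{large} to $|t|^{-1/p}$, with $\delta=\tau|x|$ and $t=ux$, we obtain \eqref{eigen}. Next we dispose of the lower bound.

\begin{lemma}\label{lower}
Any constant $C(p)$ for which \eqref{main} holds satisfies $C(p)\ge c_p$.
\end{lemma}

\begin{proof}
Let $s>1/p$ and $f(x)=(1+|x|)^{-s}$. Then $f\in\cP\cap L^p$, and $f(yz)\ge f(y)f(z)$ for all real $y,z$. Thus for $\tau>1$, $\varepsilon>0$, and $x\neq0$, the radius $\tau|x|$ gives
\[
(Mf)(x)\ge\frac1{2\tau}\int_{1-\tau}^{1+\tau}f(ux)\,du
\ge\frac{f(\varepsilon x)}{2\tau}\int_{1-\tau}^{1+\tau}f(u/\varepsilon)\,du .
\]
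Taking $L^p$ norms in $x$, we find that
\[
C(p)\ge\frac{\varepsilon^{s-1/p}}{2\tau}\int_{1-\tau}^{1+\tau}(\varepsilon+|u|)^{-s}\,du .
\]
Let $s\downarrow1/p$ and then $\varepsilon\downarrow0$. The right-hand side tends to $h(\tau)$, and $\tau>1$ was arbitrary.
\end{proof}

\section{The level set estimate}

We come to the main step. Write $y_+=\max(y,0)$.

\begin{lemma}\label{level}
If $f\in\cP$ is locally integrable, $\lambda>0$, and $0<\beta\le1$, then
\begin{equation}\label{key}
2\beta\lambda\,\big|\{Mf>\lambda\}\big|
\le\int_\R\big(f-(1+\beta)\lambda\big)_+\,dt+\int_\R\big(f-(1-\beta)\lambda\big)_+\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
A_\pm=\int_\R\big(f(t)-\lambda\pm\beta\lambda\sgn t\big)_+\,dt ,
\]
so that the right-hand side of \eqref{key} is $A_++A_-$. Suppose that $x\ne0$ and $(Mf)(x)>\lambda$. By Lemma~\ref{radii} there is an interval $J=[x-\delta,x+\delta]$ containing $0$ with $\int_J(f-\lambda)\,dt>0$. Since $0\in J$, we have
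\[
\int_J\sgn t\,dt=(x+\delta)-(\delta-x)=2x .
\]
Consequently, for either choice of sign,
\[
\pm2\beta\lambda x<\int_J\big(f(t)-\lambda\pm\beta\lambda\sgn t\big)\,dt\le A_\pm .
\]
Thus $x$ lies between $-A_-/(2\beta\lambda)$ and $A_+/(2\beta\lambda)$, and \eqref{key} follows.
\end{proof}

\begin{remark}
With $\beta=1$, \eqref{key} gives $\lambda|\{Mf>\lambda\}|\le\|f\|_{L^1}$ for $f\in\cP\cap L^1$. This weak type bound is attributed in \cite{GMM} to Barrionuevo.
\end{remark}

\section{The end of the proof}

We now integrate \eqref{key} with respect to $\lambda$.

\begin{lemma}\label{strong}
If $f\in\cP\cap L^p$ and $0<\beta<1$, then
\begin{equation}\label{K}
\|Mf\|_{L^p}^p\le K(\beta)\,\|f\|_{L^p}^p,
\qquad\text{where}\quad
K(\beta)=\frac{(1+\beta)^{1-p}+(1-\beta)^{1-p}}{2\beta(p-1)} .
\end{equation}
\end{lemma}

\begin{proof}
For $y\ge0$ and $b>0$ we have
\[
\int_0^\infty p\lambda^{p-2}(y-b\lambda)_+\,d\lambda=\frac{b^{1-p}\,y^p}{p-1}.
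\]
Multiply \eqref{key} by $p\lambda^{p-2}$ and integrate over $\lambda>0$. The left-hand side becomes $2\beta\|Mf\|_{L^p}^p$. On the right, use Tonelli's theorem and the formula above with $y=f(t)$ and $b=1\pm\beta$.
\end{proof}

It remains to choose $\beta$.

\begin{lemma}\label{choice}
There is a $\beta\in(0,1)$ such that $K(\beta)=c_p^p$.
\end{lemma}

\begin{proof}
The function $h$ is positive and continuous on $[1,\infty)$, and tends to $0$ at infinity. Differentiating $\tau h(\tau)$, we get
\[
h(\tau)+\tau h'(\tau)=\tfrac12\big((\tau-1)^{-1/p}+(\tau+1)^{-1/p}\big),\qquad\tau>1 .
\]
In particular $h'(\tau)\to+\infty$ as $\tau\downarrow1$, so $h$ attains its maximum $c_p$ at some $\tau>1$. Fix this $\tau$. Since $h'(\tau)=0$, the number $c_p$ is the mean of $(\tau-1)^{-1/p}$ and $(\tau+1)^{-1/p}$. Hence there is a $\beta\in(0,1)$ with
\begin{equation}\label{beta}
(\tau-1)^{-1/p}=(1+\beta)c_p,\qquad(\tau+1)^{-1/p}=(1-\beta)c_p .
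\end{equation}
We evaluate $S=(\tau-1)^{\frac{p-1}p}+(\tau+1)^{\frac{p-1}p}$ in three ways, first by \eqref{h} and then twice by \eqref{beta}:
\begin{align*}
S&=2\tau\,\tfrac{p-1}p\,c_p,\\
S&=(\tau-1)(1+\beta)c_p+(\tau+1)(1-\beta)c_p=2(\tau-\beta)c_p,\\
S&=c_p^{1-p}\big((1+\beta)^{1-p}+(1-\beta)^{1-p}\big).
\end{align*}
The first two lines give $\tau=p\beta$, so that $S=2\beta(p-1)c_p$. The third then reads $K(\beta)=c_p^p$.
\end{proof}

By Lemmas \ref{strong} and \ref{choice}, inequality \eqref{main} holds with $C(p)=c_p$. By Lemma~\ref{lower}, it holds with no smaller constant. This proves the Theorem.

\begin{remark}
The upper bound used convexity only through \eqref{large}, and Lemma~\ref{lower} used only radii larger than $|x|$. We have therefore also shown that the operator
\[
(M_0f)(x)=\sup_{\delta\ge|x|}\frac1{2\delta}\int_{x-\delta}^{x+\delta}|f(t)|\,dt,\qquad x\ne0,
\]
has norm exactly $c_p$ on the whole of $L^p(\R)$.
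\end{remark}

\end{document}
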